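\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T_L^d}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\ma}{\mathsf a}
\newcommand{\mh}{\mathsf h}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\du}{\,\mathrm du}

\title{\bf\Large A Short Proof of the Variational Scaling Limit\\ for Gradient Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kaiser, Jack and Zimmer that the non-quadratic action of a reversible
gradient particle system is asymptotically bounded below, term by term, by the action of Macroscopic Fluctuation Theory. The proof
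uses no one-block or two-block estimate, no equivalence of ensembles and no optimal transport. It rests on a triangle inequality
for the defect of detailed balance between two sites. We also recover their convergence theorems and remove the additional
hypotheses from their chain rule.
\end{abstract}

\section{Introduction}

A reversible Markov chain carries an \emph{action functional}, which measures how far a given evolution is from the typical one.
It splits into a free energy difference and two non-quadratic dissipation terms, $\Psi$ and $\Psi^\star$. Kaiser, Jack and
Zimmer~\cite{KJZ} studied this splitting for lattice gases of gradient type under parabolic scaling. Their main
theorem~\cite[Theorem~3.4]{KJZ} concerns processes that concentrate on a deterministic path and have action of the order of the
volume. It states that the path is continuous, and that the three terms asymptotically dominate their counterparts in Macroscopic
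Fluctuation Theory.

The difficulty is \emph{local equilibrium}: the mean jump rates have to be identified as functions of the limiting density.
In~\cite{KJZ}, as in the earlier work of Fathi and Simon on the exclusion process~\cite{FS}, this is done by quoting the
replacement lemma~\cite{GPV,KL}. That lemma rests on the one-block estimate, the two-block estimate and the equivalence of
ensembles. A series of approximations then transfers it to the functionals at hand. Continuity of the path is obtained
in~\cite{KJZ} from the theory of curves in Wasserstein space.

We prove local equilibrium directly, in two moves. First, we measure in $\ell^1$ how far a distribution is from detailed balance
for jumps between two arbitrary sites. The gradient condition makes this defect satisfy an exact triangle inequality
(Lemma~\ref{lem:triangle}), so it is small on average between sites at distance $o(L)$. Second, we test it against a quadratic
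polynomial in the histogram of occupation numbers in a single box. This shows that the histogram nearly solves the equations that
characterise the equilibrium marginals. Both dissipation bounds then follow from one Taylor expansion. Apart from elementary
analysis, the argument uses the entropy inequality and the Riesz representation theorem.

Several ideas are taken from earlier work. The scheme of bounding the three terms separately goes back to Sandier and
Serfaty~\cite{SS}. The use of linear test functions follows~\cite{FS,KJZ}, the bound for $\Psi^\star$ is that of Donsker and
Varadhan~\cite{DV}, and the Riesz argument is that of Dawson and G\"artner~\cite{DG}, also used in~\cite{KJZ}.
Lemma~\ref{lem:triangle} is a relative of the moving particle lemma~\cite{GPV}. For zero-range processes it is the ordinary
triangle inequality in $\ell^1$, and for simple exclusion a Euclidean analogue appears in~\cite[Lemma~3.2]{Chen}. The normal form
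of the rates is closely related to the classification of gradient partial exclusion processes in~\cite{GHS}. The test of the
histogram resembles Chatterjee's derivation of mean-field equations from exchangeable pairs~\cite{Cha}. Our contribution is the
triangle inequality for the whole class of models, and its use in place of the block estimates. It depends on the product form of
the rates assumed in~\cite{KJZ}.

For completeness we also prove the two convergence theorems~\cite[Theorems~3.5 and~3.6]{KJZ} and the macroscopic chain
rule~\cite[Theorem~3.2]{KJZ}. For the chain rule we use mollification and concavity of the mobility, a familiar device in dynamical
large deviations~\cite{BLM,FGH}. It needs neither the McCann condition nor a lower bound on the derivative of the mobility.

Section~\ref{sec:setting} introduces the models and Section~\ref{sec:results} states the results. Section~\ref{sec:reg} treats
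macroscopic paths, and Section~\ref{sec:proofs} contains the microscopic estimates. The main theorem, Theorem~\ref{thm:main}, does
not depend on Sections~\ref{sec:chain} and~\ref{sec:tilt}.

\section{Particle Systems and their Action Functionals}\label{sec:setting}

\subsection{Gradient Systems on the Discrete Torus}

Let $\Lambda=\mathbb R^d/\mathbb Z^d$ and $\T=\mathbb Z^d/L\mathbb Z^d$, with $L\ge3$. Fix $N\in\mathbb N\cup\{\infty\}$, and put
$S=\{n\in\mathbb N_0:n\le N\}$ and $\Omega_L=S^{\T}$. We write $1_x$ for a single particle at $x$,
$\Theta_L(\eta)=L^{-d}\sum_x\eta_x\delta_{x/L}$ for the empirical measure, and $\nabla_{xy}G=G(y/L)-G(x/L)$. The mean of a function
$U$ under a measure $p$ is $p[U]$. Constants $C$ do not depend on $L$.

Fix $V\in C^2(\Lambda)$ and $T>0$. In the \emph{reference process}, with law $P_L^V$ on $[0,T]$, a particle jumps from $x$ to a
neighbour $y$ at rate
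\[
 L^2g(\eta_x)h(\eta_y)\,\mathrm e^{-\nabla_{xy}V/2}.
\]
Here $g(0)=0$, $h(N)=0$ if $N<\infty$, and all other values of $g$ and $h$ are positive. We assume the following throughout.
\begin{itemize}
\item[(A1)] \emph{Gradient condition:} $g(n)h(m)-g(m)h(n)=\mathrm d(n)-\mathrm d(m)$ for some function $\mathrm d$ on $S$.
\item[(A2)] \emph{Detailed balance:} there is a strictly positive probability measure $\nu$ on $S$, with
$Z(\theta)=\sum_n\mathrm e^{\theta n}\nu(n)<\infty$ for all $\theta\in\mathbb R$, such that $R_{nm}(\nu)=0$ for all $n,m<N$, where
\begin{equation}\label{eq:R}
 R_{nm}(p)=g(n+1)h(m)\,p(n+1)p(m)-g(m+1)h(n)\,p(n)p(m+1).
\end{equation}
\item[(A3)] \emph{Growth:} $g(n)\le Cn$, and initially $\sum_x\eta_x\le CL^d$ almost surely.
\end{itemize}
Since mass is conserved, each system has finitely many accessible states.

Rescale $g$ and $h$ so that $h(0)=1$. Taking $m=0$ in (A1) shows that we may choose $\mathrm d=g$. Taking $m=1$ then gives the
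\emph{normal form}
\begin{equation}\label{eq:normal}
 h+\beta g=1,\qquad \beta=(1-h(1))/g(1).
\end{equation}
By (A2), the probability measures $p(n)=\mathrm e^{\theta n}\nu(n)/Z(\theta)$ are exactly the solutions of
\begin{equation}\label{eq:rec}
 g(n+1)p(n+1)=z\,h(n)p(n)\qquad(n<N)
\end{equation}
with $z\in(0,\infty)$, and $z$ is proportional to $\mathrm e^\theta$. Summing over $n$ gives $p[g]=z(1-\beta p[g])$. Thus
$\beta+1/z=1/p[g]>0$ for every $z>0$. Hence $\beta\ge0$ and $0\le h\le1$.

We label these measures $\nu_a$ by their mean $a\in(0,N)$, and add $\nu_0=\delta_0$ and, if $N<\infty$, $\nu_N=\delta_N$. The
functions
\[
 \phi(a)=\nu_a[g],\qquad \chi(a)=\nu_a[g]\,\nu_a[h]=\phi(a)\bigl(1-\beta\phi(a)\bigr)
\]
are continuous and at most $Ca$, and $\beta\phi\le1$. Let $f\ge0$ be the Legendre transform of $\log Z$. The measure $\nu_a$ has
parameters $\theta=f'(a)$ and $z=\phi(a)/(1-\beta\phi(a))$, so that $f''=\phi'/\chi$. Only for the macroscopic chain rule and its
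consequence, Theorem~\ref{thm:terms}, do we need one more assumption.
\begin{itemize}
\item[(A4)] $\phi'$ is bounded above and below by positive constants on $(0,N)$.
\end{itemize}

Fix any $\alpha\in(0,N)$ and put $\theta_V=f'(\alpha)-V$. The reference process is reversible for the product measure
$\nu_\alpha^V$ whose marginal at $x$ has parameter $\theta_V(x/L)$. The \emph{microscopic free energy} is the relative entropy
$\F_L(\mu)=\mathcal H(\mu|\nu_\alpha^V)$.

\subsection{The Action on the Microscopic Scale}

The \emph{observed process} is a Markov chain on $\Omega_L$ with bounded, possibly time-dependent rates. Its law $P_L$ is
absolutely continuous with respect to $P_L^V$, and the two processes have the same initial distribution. We write $\mu_t$ for its
marginals, suppressing $L$, and $Q_L$ for the law of $(\Theta_L(\eta_t))_{t\in[0,T]}$ on the Skorokhod space of paths of finite
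measures.

An \emph{edge} is a pair of configurations $\eta=\xi+1_x$ and $\eta'=\xi+1_y$ in $\Omega_L$, with $y=x+e_k$ for some $k$. Let $r$
and $r^L_t$ be the reference and observed rates. To each edge and each time we attach
\[
 A=\mu_t(\eta)r_{\eta\eta'},\qquad B=\mu_t(\eta')r_{\eta'\eta},\qquad
 q=\mu_t(\eta)(r^L_t)_{\eta\eta'},\qquad q'=\mu_t(\eta')(r^L_t)_{\eta'\eta},
\]
the \emph{current} $j=q-q'$, and the \emph{force} $F=\log(A/B)$. For almost every $t$ with $\mu_t(\eta)=0$ we have
$\dot\mu_t(\eta)=0$, so that nothing flows into or out of $\eta$. Hence, for almost every $t$, $q=q'=0$ on all edges with $AB=0$.
On such edges we set $jF=0$. Written as sums over edges, the functionals of~\cite{KJZ} are
\begin{equation}\label{eq:psi}
 \Psi_L=\sum_{\rm edges}\sup_{K\in\mathbb R}\Bigl[jK-4\sqrt{AB}\bigl(\cosh\tfrac K2-1\bigr)\Bigr],\qquad
 \Psi_L^\star=2\sum_{\rm edges}\bigl(\sqrt A-\sqrt B\bigr)^2.
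\end{equation}
The choice $K=F$ shows that $\Phi_L=\Psi_L-\sum_{\rm edges}jF+\Psi^\star_L$ is non-negative. The \emph{microscopic action} is
$\A_L=\frac12\int_0^T\Phi_L\dt$.

\subsection{The Action on the Macroscopic Scale}

The \emph{macroscopic free energy} of a finite measure $\pi$ on $\Lambda$ is
\begin{equation}\label{eq:F}
 \F(\pi)=\sup_{G\in C(\Lambda)}\Bigl[\langle\pi,G\rangle-\int_\Lambda\log\frac{Z(\theta_V+G)}{Z(\theta_V)}\du\Bigr].
\end{equation}
We identify densities with measures. By convex duality, $\F(\rho)=\int_\Lambda[f(\rho)-\theta_V\rho+\log Z(\theta_V)]\du$; this
standard formula is used only in Section~\ref{sec:chain}. For a density $\rho$ with values in $[0,N]$ and a distribution
$\vartheta$, put
\[
 \D(\rho)=\Delta\phi(\rho)+\nabla\cdot(\chi(\rho)\nabla V),\qquad
 \|\vartheta\|_{-1,\chi(\rho)}^2=\sup_{G\in C^\infty(\Lambda)}\Bigl[2\langle\vartheta,G\rangle-\int_\Lambda\chi(\rho)|\nabla G|^2\du\Bigr].
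\]

Let $(\pi_t)$ be a c\`adl\`ag path which has such a density $\rho_t$ for almost every $t$. We abbreviate $\phi=\phi(\rho_t(u))$ and
$\chi=\chi(\rho_t(u))$, and write $\iint$ for the integral over $[0,T]\times\Lambda$. For $G\in C^{1,2}([0,T]\times\Lambda)$ let
\[
 \mathcal L(G)=\langle\pi_T,G_T\rangle-\langle\pi_0,G_0\rangle-\int_0^T\langle\pi_t,\partial_tG_t\rangle\dt,\qquad
 \mathcal L^\star(G)=\iint\bigl(\phi\,\Delta G-\chi\nabla V\cdot\nabla G\bigr).
\]
The two dissipation terms and the \emph{macroscopic action} are
\begin{gather*}
 \mathcal E=\sup_G\Bigl[\mathcal L(G)-\frac12\iint\chi|\nabla G|^2\Bigr],\qquad
 \mathcal E^\star=\sup_G\Bigl[\mathcal L^\star(G)-\frac12\iint\chi|\nabla G|^2\Bigr],\\
 \A=\tfrac12\bigl[\F(\pi_T)-\F(\pi_0)+\mathcal E+\mathcal E^\star\bigr].
\end{gather*}

\subsection{Comparison of the Assumptions}

Conditions (A1)--(A4) are among the standing assumptions of~\cite[Sections~2.1 and~2.4.2]{KJZ}. The bound $g(n)\le Cn$ follows from
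the bound assumed there on $L^{-d}\sum_x\mu[g(\eta_x)]$, by placing all particles on one site. Two conditions are tacit
in~\cite{KJZ} and explicit here. One is finiteness of the initial free energy, without which $\A$ is undefined. The other is
positivity of the rates of allowed jumps, which the replacement lemma also requires. (For $N=3$, $g=\mathbf 1_{\{1,3\}}$ and
$h=1-g$, the variables $\lfloor\eta_x/2\rfloor$ are frozen and local equilibrium fails.)

In~\cite{KJZ}, the action $\A_L$ is identified with $\mathcal H(P_L|P_L^V)$. In general it is smaller, as one sees by doubling all
rates in equilibrium. By Proposition~\ref{prop:micro} below, all our theorems remain true if $\A_L$ is read as the relative
entropy.

\section{Statement of the Results}\label{sec:results}

\subsection{Chain Rules for the Free Energy}

The first result is classical; a proof is included in Section~\ref{sec:micro}. For $H\in C^{1,2}([0,T]\times\Lambda)$, let
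$P_L^{V+H}$ be the process with potential $V+H_t$.

\begin{proposition}\label{prop:micro}
For every $t\in[0,T]$,
\begin{equation}\label{eq:balance}
 \int_0^t\Phi_L\,\mathrm ds=\F_L(\mu_t)-\F_L(\mu_0)+\int_0^t(\Psi_L+\Psi_L^\star)\,\mathrm ds.
\end{equation}
Moreover $\A_L\le\mathcal H(P_L|P_L^V)$, with equality if $P_L=P_L^{V+H}$.
\end{proposition}

Its macroscopic counterpart, proved in Section~\ref{sec:chain}, contains~\cite[Theorem~3.2]{KJZ}.

\begin{theorem}[Chain rule]\label{thm:chain}
Assume (A4). Let $(\rho_t)$ be a c\`adl\`ag path of densities with values in $[0,N]$, for which $\F(\rho_0)$, $\mathcal E$ and
$\mathcal E^\star$ are finite. Then, for $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:chain}
 \F(\rho_{t_2})-\F(\rho_{t_1})=-\int_{t_1}^{t_2}\langle\dot\rho_t,\D(\rho_t)\rangle_{-1,\chi(\rho_t)}\dt .
\end{equation}
Consequently $\A=\frac14\int_0^T\|\dot\rho_t-\D(\rho_t)\|_{-1,\chi(\rho_t)}^2\dt$.
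\end{theorem}

\subsection{Local Equilibration}

Put $\hat\phi_t(x)=\mu_t[g(\eta_x)]$ and $\hat c_t(x,y)=\mu_t[g(\eta_x)h(\eta_y)]$. The next result takes the place of the
replacement lemma. It is proved in Sections~\ref{sec:triangle} and~\ref{sec:local}.

\begin{proposition}\label{prop:local}
Suppose that $\sup_t\F_L(\mu_t)+\int_0^T\Psi_L^\star\dt\le CL^d$ for large $L$, and that for almost every $t$ the measure
$\Theta_L(\eta_t)$ converges in probability to $\rho_t\du$. Then, with $x=\lfloor Lu\rfloor$ and for each $k$,
\[
 \hat\phi_t(x)\to\phi(\rho_t(u)),\qquad \hat c_t(x,x+e_k)\to\chi(\rho_t(u)),\qquad \hat c_t(x+e_k,x)\to\chi(\rho_t(u))
\]
in $L^1([0,T]\times\Lambda)$.
\end{proposition}

\subsection{Limits on the Hydrodynamic Scale}

We can now state the main theorem, which is~\cite[Theorem~3.4]{KJZ}.

\begin{theorem}[Regularity and lower bounds]\label{thm:main}
Suppose that $Q_L$ converges weakly to the Dirac measure at a path $(\pi_t)_{t\in[0,T]}$, that
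$L^{-d}\F_L(\mu_0)\to\F(\pi_0)<\infty$, and that $\limsup_LL^{-d}\A_L<\infty$. Then $(\pi_t)$ is narrowly continuous, every $\pi_t$
has a density $\rho_t$, and
\begin{align}
 \liminf_{L\to\infty}L^{-d}\F_L(\mu_t)&\ge\F(\rho_t)\qquad\text{for all }t\in[0,T],\label{eq:lb1}\\
 \liminf_{L\to\infty}L^{-d}\int_0^T\Psi_L\dt&\ge\mathcal E=\frac12\int_0^T\|\dot\rho_t\|_{-1,\chi(\rho_t)}^2\dt,\label{eq:lb2}\\
 \liminf_{L\to\infty}L^{-d}\int_0^T\Psi^\star_L\dt&\ge\mathcal E^\star=\frac12\int_0^T\|\D(\rho_t)\|_{-1,\chi(\rho_t)}^2\dt,\label{eq:lb3}\\
 \liminf_{L\to\infty}L^{-d}\A_L&\ge\A.\label{eq:lb4}
\end{align}
\end{theorem}

\begin{proof}
Since $\F_L,\Phi_L,\Psi_L,\Psi_L^\star\ge0$, the identity~\eqref{eq:balance} gives, for large $L$,
\begin{equation}\label{eq:apriori}
 \sup_t\F_L(\mu_t)+\int_0^T(\Psi_L+\Psi_L^\star)\dt\le CL^d.
\end{equation}
Call $t$ \emph{regular} if $t\in\{0,T\}$ or if the limit path is continuous at $t$. All but countably many times are regular. At
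these times evaluation is continuous at the limit path in the Skorokhod topology, so $\Theta_L(\eta_t)\to\pi_t$ in probability.
Lemma~\ref{lem:F} then gives~\eqref{eq:lb1} and a density, necessarily at most $N$, at every regular time.

Thus Proposition~\ref{prop:local} applies, and Proposition~\ref{prop:liminf} gives the inequalities in~\eqref{eq:lb2}
and~\eqref{eq:lb3}. By~\eqref{eq:apriori}, $\mathcal E$ and $\mathcal E^\star$ are finite. Proposition~\ref{prop:riesz} now gives
the equalities in~\eqref{eq:lb2} and~\eqref{eq:lb3} and the continuity of the path. In particular, every time is regular. Inserting
the three bounds in~\eqref{eq:balance} yields~\eqref{eq:lb4}.
\end{proof}

For a perturbation of the potential the bounds are attained. The next theorem is~\cite[Theorem~3.5]{KJZ}; we prove it in
Section~\ref{sec:tilt}.

\begin{theorem}\label{thm:tilt}
In Theorem~\ref{thm:main}, let $P_L=P_L^{V+H}$, and suppose that $\dot\rho_t=\D(\rho_t)+\nabla\cdot(\chi(\rho_t)\nabla H_t)$ in the
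weak sense. Then
\[
 \lim_{L\to\infty}L^{-d}\A_L=\frac14\iint\chi|\nabla H|^2=\frac14\int_0^T\|\dot\rho_t-\D(\rho_t)\|_{-1,\chi(\rho_t)}^2\dt.
\]
\end{theorem}

In this situation,~\cite[Theorem~3.6]{KJZ} states that the chain rule is equivalent to the convergence of the three terms. In fact
both always hold.

\begin{theorem}\label{thm:terms}
Assume (A4) and the hypotheses of Theorem~\ref{thm:tilt}. Then~\eqref{eq:chain} holds, and~\eqref{eq:lb1}--\eqref{eq:lb4} hold with
limits and equalities.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:chain} applies by Theorem~\ref{thm:main}. As the limit path is continuous, the hypotheses also hold on every
interval $[0,t]$. On that interval, Theorems~\ref{thm:chain} and~\ref{thm:tilt} give $L^{-d}\A_L\to\A$. By~\eqref{eq:balance}, the
sum of the three sequences in~\eqref{eq:lb1}--\eqref{eq:lb3} therefore converges to the sum of their finite lower bounds. Hence
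each converges to its own bound.
\end{proof}

\subsection{Examples}

Zero-range processes have $\beta=0$ and $\chi=\phi$. The simple exclusion process has $N=\beta=1$, $\phi(a)=a$ and
$\chi(a)=a(1-a)$. The proofs below treat the two cases together. Theorem~\ref{thm:chain} covers the exclusion process, and every
zero-range process satisfying (A1)--(A4), in all dimensions.

\section{Regularity of Paths and Proof of the Chain Rule}\label{sec:reg}

\subsection{Representation of the Dissipation Terms}

Let $\mathcal G_t$ be the closure of the smooth gradients in $L^2(\chi(\rho_t)\du;\mathbb R^d)$. For $v\in\mathcal G_t$, completing
the square gives
\begin{equation}\label{eq:iso}
 \|\nabla\cdot(\chi v)\|_{-1,\chi(\rho_t)}^2=\int_\Lambda\chi|v|^2\du.
\end{equation}

\begin{proposition}\label{prop:riesz}
If $\mathcal E$ and $\mathcal E^\star$ are finite, then $(\pi_t)$ is narrowly continuous. There are vector fields $v,w$ such that,
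for almost every $t$, we have $v_t,w_t\in\mathcal G_t$ and
\[
 \dot\rho_t=-\nabla\cdot(\chi v_t),\qquad \D(\rho_t)=-\nabla\cdot(\chi w_t).
\]
Moreover $\mathcal E=\frac12\iint\chi|v|^2$ and $\mathcal E^\star=\frac12\iint\chi|w|^2$. By~\eqref{eq:iso}, these are the
equalities in~\eqref{eq:lb2} and~\eqref{eq:lb3}.
\end{proposition}

\begin{proof}
Optimising over multiples of $G$ gives $\mathcal L(G)^2\le2\mathcal E\iint\chi|\nabla G|^2$. By the Riesz theorem,
$\mathcal L(G)=\iint\chi v\cdot\nabla G$ for some $v$ in the closure of the fields $\nabla G$ in $L^2(\chi\du\dt)$. Completing the
square gives $\mathcal E=\frac12\iint\chi|v|^2$. A subsequence of the approximating gradients converges for almost every fixed $t$,
so $v_t\in\mathcal G_t$. The field $w$ is obtained from $\mathcal L^\star$ in the same way.

Now use test functions $\zeta(t)G(u)$. In $\mathcal L^\star$, letting $G$ run through a countable dense subset of $C^2(\Lambda)$
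gives the equation for $w$. In $\mathcal L$, we obtain $\zeta(T)Y(T)=\int_0^T\zeta'Y\dt$ for all $\zeta\in C^1([0,T])$, where
\[
 Y(t)=\langle\pi_t-\pi_0,G\rangle-\int_0^t\!\int_\Lambda\chi v_s\cdot\nabla G\du\,\mathrm ds.
\]
Hence $Y$ vanishes at $T$ and almost everywhere, and thus everywhere by right-continuity. Since $\chi v$ is integrable, this gives
the continuity of the path and the equation for $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}\label{sec:chain}

By Proposition~\ref{prop:riesz} the mass is constant. We may assume that it lies in $(0,N)$, since otherwise the path is constant.
A superscript $\epsilon$ denotes convolution with the heat kernel on $\Lambda$, which is strictly positive. For a concave function
$\sigma\ge0$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:jensen}
 |b^\epsilon|^2/\sigma(a^\epsilon)\le\bigl(|b|^2/\sigma(a)\bigr)^\epsilon
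\end{equation}
for functions $a$ and vector fields $b$ on $\Lambda$, with the convention $0/0=0$.

\emph{Step 1: regularity in space.} Fix a time at which the equation for $w$ holds, and let $\sigma(a)=a(1-\beta a)$, so that
$\chi=\sigma(\phi)$. Then $\Delta\phi^\epsilon=\nabla\cdot b^\epsilon$ with $b=-\chi(w+\nabla V)$, and $\sigma(\phi^\epsilon)>0$.
Test this equation with $\log(\phi^\epsilon/(1-\beta\phi^\epsilon))$, whose gradient is $\nabla\phi^\epsilon/\sigma(\phi^\epsilon)$.
The Cauchy--Schwarz inequality and~\eqref{eq:jensen} give
\[
 \int_\Lambda\frac{|\nabla\phi^\epsilon|^2}{\sigma(\phi^\epsilon)}\le\int_\Lambda\frac{|b^\epsilon|^2}{\sigma(\phi^\epsilon)}
 \le\int_\Lambda\chi|w+\nabla V|^2=:I_t.
\]
So $|\int\phi^\epsilon\,\nabla\cdot X|^2\le I_t\int\sigma(\phi^\epsilon)|X|^2$ for smooth vector fields $X$. Letting $\epsilon\to0$
and using the Riesz theorem, we find $\nabla\phi=\chi\gamma$ for a field $\gamma$ with $\int\chi|\gamma|^2\le I_t$. By (A4),
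$\phi^{-1}$ is Lipschitz. Hence $\rho_t\in W^{1,1}$ and $|\nabla\rho|\le C\chi|\gamma|$, and $f''(\rho)\nabla\rho=\gamma$ on
$\{0<\rho<N\}$. Note that $I_t$ is integrable in time.

\emph{Step 2: differentiation in time.} By (A4), $\chi$ is comparable to the concave function $\sigma_0(a)=a(1-a/N)$. Indeed,
$\phi(a)$ is comparable to $a$. If $N<\infty$, then $1-\beta\phi(a)=\beta(\phi(N)-\phi(a))$ is comparable to $N-a$. If $N=\infty$,
then $\phi$ is unbounded and so $\beta=0$. In particular $f''\le C/\sigma_0$.

Put $J=\chi v$. For fixed $\epsilon$, the values of $\rho^\epsilon$ lie in a compact subset of $(0,N)$, and
$\partial_t\rho^\epsilon=-\nabla\cdot J^\epsilon$. Therefore
\[
 \int_\Lambda f(\rho^\epsilon_{t_2})-\int_\Lambda f(\rho^\epsilon_{t_1})
 =\int_{t_1}^{t_2}\!\int_\Lambda f''(\rho^\epsilon)\nabla\rho^\epsilon\cdot J^\epsilon .
\]
By~\eqref{eq:jensen}, the last integrand is dominated by $CM^\epsilon$, where $M=(|\nabla\rho|^2+|J|^2)/\sigma_0(\rho)$ is
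integrable by Step~1. Along a sequence $\epsilon\to0$, the integrand converges almost everywhere to $\chi\gamma\cdot v$. This is
clear on $\{0<\rho<N\}$, and elsewhere $M^\epsilon\to M=0$. Since $M^\epsilon\to M$ in $L^1$, the integrals converge too. On the
left, $\int f(\rho_t^\epsilon)\to\int f(\rho_t)$ by the inequalities of Jensen and Fatou, and the case $t_1=0$ shows that these
limits are finite. Adding the potential energy gives
\[
 \F(\rho_{t_2})-\F(\rho_{t_1})=\int_{t_1}^{t_2}\!\int_\Lambda\chi\,v\cdot(\gamma+\nabla V).
\]
Finally, $\nabla\cdot(\chi(\gamma+\nabla V+w))=0$, so $\gamma+\nabla V+w$ is orthogonal to $v_t\in\mathcal G_t$. The right-hand side
thus equals $-\int_{t_1}^{t_2}\int_\Lambda\chi\,v\cdot w$, which is~\eqref{eq:chain} by~\eqref{eq:iso}. The formula for $\A$ follows
by expanding the square.\qed

\section{Proofs of the Microscopic Estimates}\label{sec:proofs}

\subsection{The Free Energy}\label{sec:micro}

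\begin{proof}[Proof of Proposition~\ref{prop:micro}]
As the rates are bounded, $\mathrm e^{ct}\mu_t(\eta)$ is Lipschitz and non-decreasing for large $c=c(L)$. Composing the absolutely
continuous function $s\log s$ with it shows that $\mu_t(\eta)\log\mu_t(\eta)$ is absolutely continuous in $t$. The forward
equation, summation by parts and detailed balance now give $\frac{\mathrm d}{\mathrm dt}\F_L(\mu_t)=-\sum_{\rm edges}jF$. This
is~\eqref{eq:balance}.

The standard formula for the relative entropy of two jump processes reads
\begin{equation}\label{eq:girsanov}
 \mathcal H(P_L|P_L^V)=\int_0^T\sum_{\rm edges}\Bigl[q\log\frac qA-q+A+q'\log\frac{q'}B-q'+B\Bigr]\dt.
\end{equation}
The bracket is the supremum of $q\lambda+q'\lambda'-A(\mathrm e^\lambda-1)-B(\mathrm e^{\lambda'}-1)$ over
$\lambda,\lambda'\in\mathbb R$. The supremum over $\lambda'=-\lambda$ is the contribution of the edge to $\frac12\Phi_L$: substitute
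$K=F+2\lambda$ in~\eqref{eq:psi}, or note that both equal $A+B$ if $AB=0$. This proves the inequality. For $P_L^{V+H}$ we have
$q=A\mathrm e^\lambda$ and $q'=B\mathrm e^{-\lambda}$ with $\lambda=-\nabla_{xy}H_t/2$, so the two suprema agree.
\end{proof}

We use the entropy inequality in the form
\begin{equation}\label{eq:entropy}
 \mu[U]\le\F_L(\mu)+\log\nu_\alpha^V[\mathrm e^U].
\end{equation}

\begin{lemma}\label{lem:F}
If $\Theta_L(\eta_t)\to\pi_t$ in probability, then $\liminf_LL^{-d}\F_L(\mu_t)\ge\F(\pi_t)$. If $\F(\pi_t)<\infty$, then $\pi_t$ has
a density.
\end{lemma}

\begin{proof}
Take $U=\sum_xG(x/L)\eta_x$ in~\eqref{eq:entropy} and divide by $L^d$. The left-hand side tends to $\langle\pi_t,G\rangle$ because
the mass is bounded. The last term is a Riemann sum for the integral in~\eqref{eq:F}. Now take the supremum over $G$.

For $0\le G\le1$ and $s>0$, testing~\eqref{eq:F} with $sG$ gives $s\langle\pi_t,G\rangle\le\F(\pi_t)+C_s\int G\du$. So every compact
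null set has $\pi_t$-measure at most $\F(\pi_t)/s$. Let $s\to\infty$.
\end{proof}

\subsection{A Triangle Inequality for Detailed Balance}\label{sec:triangle}

For functions $U$ on $\Omega_L$, define
\[
 (\mh_xU)(\xi)=h(\xi_x)U(\xi),\qquad (\ma_xU)(\xi)=g(\xi_x+1)U(\xi+1_x),
\]
where the second expression is zero if $\xi_x=N$. Operators at different sites commute. Let $\|\cdot\|$ be the norm of
$\ell^1(\Omega_L)$. Since $\|\ma_xU\|=\sum_\xi g(\xi_x)|U(\xi)|$, the normal form~\eqref{eq:normal} says that
\begin{equation}\label{eq:split}
 \|U\|=\|\mh_xU\|+\beta\|\ma_xU\|\qquad\text{for every site }x.
\end{equation}
For a finitely supported probability measure $\mu$ and any two sites, define the \emph{defect of detailed balance}
\[
 D_{xy}=(\mh_y\ma_x-\mh_x\ma_y)\mu,\qquad \delta_\mu(x,y)=\|D_{xy}\|.
\]
Thus $D_{xy}(\xi)$ is the net flow from $\xi+1_x$ to $\xi+1_y$ that would arise if particles could jump directly between $x$ and
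$y$. For $x\ne y$ and bounded $U$, a change of variables gives
\begin{equation}\label{eq:test}
 \bigl|\mu\bigl[g(\eta_x)h(\eta_y)U(\eta-1_x)-g(\eta_y)h(\eta_x)U(\eta-1_y)\bigr]\bigr|
 =\Bigl|\sum_\xi D_{xy}(\xi)U(\xi)\Bigr|\le\|U\|_\infty\,\delta_\mu(x,y).
\end{equation}

\begin{lemma}\label{lem:triangle}
For all sites $x,y,z$, we have $\delta_\mu(x,y)\le\delta_\mu(x,z)+\delta_\mu(z,y)$.
\end{lemma}

\begin{proof}
We may assume that the sites are distinct. Expanding both sides shows that
\[
 \mh_zD_{xy}=\mh_yD_{xz}+\mh_xD_{zy},\qquad \ma_zD_{xy}=\ma_yD_{xz}+\ma_xD_{zy}.
\]
Apply~\eqref{eq:split} at $z$, and then at $y$ and $x$:
\[
 \|D_{xy}\|\le\bigl(\|\mh_yD_{xz}\|+\beta\|\ma_yD_{xz}\|\bigr)+\bigl(\|\mh_xD_{zy}\|+\beta\|\ma_xD_{zy}\|\bigr)
 =\|D_{xz}\|+\|D_{zy}\|.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:local}

Choose $(t,u)$ uniformly in $[0,T]\times\Lambda$, put $x=\lfloor Lu\rfloor$, and draw $\eta$ from $\mu_t$. Let $\E$ be the joint
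expectation, and write $\delta=\delta_{\mu_t}$.

\emph{Step 1: the defect is small.} For an edge $(\xi+1_y,\xi+1_{y'})$ we have
$L^2D_{yy'}(\xi)=A\mathrm e^{\nabla_{yy'}V/2}-B\mathrm e^{-\nabla_{yy'}V/2}$. Hence, by Young's inequality,
\[
 L^2|D_{yy'}(\xi)|\le|A-B|+\frac CL(A+B)\le L\bigl(\sqrt A-\sqrt B\bigr)^2+\frac CL(A+B).
\]
If $\xi_y=N$ or $\xi_{y'}=N$, then $D_{yy'}(\xi)=0$. By (A3), $\sum_{\rm edges}(A+B)\le CL^{d+2}$. Summing over edges and using the
bound on $\Psi_L^\star$ gives $\E\,\delta(x,x+e_k)\le C/L$. Since $x$ is uniform on $\T$, Lemma~\ref{lem:triangle} applied along a
lattice path gives
\begin{equation}\label{eq:defect}
 \E\,\delta(x+i,x+i')\le C|i-i'|/L\qquad\text{for all }i,i'\in\mathbb Z^d.
\end{equation}

\emph{Step 2: choice of a box.} For $\ell<L$, let $\mathcal B=x+\{1,\dots,\ell\}^d$; note that $x\notin\mathcal B$. Let $p=p^\eta$
be the histogram of $\eta$ in this box, and $\bar p$ its mean:
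\[
 p(n)=\ell^{-d}\,\#\{y\in\mathcal B:\eta_y=n\},\qquad \bar p=\sum_nn\,p(n).
\]
If $\ell=\lfloor\epsilon L\rfloor$, then $\bar p$ is bounded. For almost every $t$, it converges in probability to the average of
$\rho_t$ over $u+[0,\epsilon]^d$. These averages tend to $\rho$ in $L^1([0,T]\times\Lambda)$ as $\epsilon\to0$. By a diagonal
argument, we can therefore fix $\ell=\ell(L)$ such that
\begin{equation}\label{eq:box}
 \ell\to\infty,\qquad \ell/L\to0,\qquad \E|\bar p-\rho_t(u)|\to0.
\end{equation}

\emph{Step 3: the histogram nearly satisfies detailed balance.} Fix $n,m<N$ and write $R=R_{nm}$ for the polynomial~\eqref{eq:R}.
Constants in this step depend on $n$ and $m$. For distinct $y,y'\in\mathcal B$, apply~\eqref{eq:test} to the bounded function
\[
 U(\xi)=\mathbf 1_{\{\xi_y=n,\ \xi_{y'}=m\}}\,R(p^\xi).
\]
Removing a particle changes $R(p^\eta)$ by at most $C\ell^{-d}$. So we obtain
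\begin{multline*}
 \Bigl|\mu_t\Bigl[R(p^\eta)\Bigl(g(n+1)h(m)\mathbf 1_{\{\eta_y=n+1,\ \eta_{y'}=m\}}
 -g(m+1)h(n)\mathbf 1_{\{\eta_y=n,\ \eta_{y'}=m+1\}}\Bigr)\Bigr]\Bigr|\\
 \le C\bigl(\delta(y,y')+\ell^{-d}\bigr).
\end{multline*}
The average of the inner bracket over $(y,y')\in\mathcal B^2$ is exactly $R(p^\eta)$, and the diagonal $y=y'$ contributes at most
$C\ell^{-d}$ to it. With~\eqref{eq:defect}, this gives
\begin{equation}\label{eq:Rsmall}
 \E\,R_{nm}(p)^2\le C\bigl(\ell/L+\ell^{-d}\bigr)\to0.
\end{equation}

\emph{Step 4: identification of $p[g]$.} Suppose that a probability measure $p$ of finite mean satisfies $R_{nm}(p)=0$ for all
$n,m<N$. Summing over $m$ gives $g(n+1)p(n+1)\,p[h]=h(n)p(n)\,p[g]$. Either $p[h]=0$ and $p=\delta_N$, or~\eqref{eq:rec} holds with
some $z\ge0$. In both cases $p=\nu_{\bar p}$, and so $p[g]=\phi(\bar p)$.

To apply this to the histogram, let $\psi=-\frac12\log\nu\ge0$. By (A2), $\nu(n)$ decays faster than every exponential. Thus
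$\nu[\mathrm e^{\psi(n)+\theta n}]<\infty$ for all $\theta$, and $\psi(n)/n\to\infty$ if $N=\infty$. Taking
$U=\sum_y\psi(\eta_y)$ in~\eqref{eq:entropy} gives $\E\,p[\psi]\le C$.

The set of probability measures with $p[\psi]\le M$ is compact for pointwise convergence, and $\bar p$ and $p[g]$ are continuous on
it. For $\epsilon>0$, its compact subset on which $|p[g]-\phi(\bar p)|\ge\epsilon$ contains no common zero of the $R_{nm}$. Hence
some finite sum of the $R_{nm}^2$ has a positive lower bound on that subset. By~\eqref{eq:Rsmall} and Markov's inequality, the
histogram satisfies $|p[g]-\phi(\bar p)|\ge\epsilon$ with probability at most $C/M+o(1)$. As $M$ is arbitrary,
$p[g]-\phi(\bar p)\to0$ in probability. By~\eqref{eq:box}, also $\phi(\bar p)-\phi(\rho_t(u))\to0$ in probability, and
$p[g]\le C\bar p$ is uniformly integrable. Therefore
\begin{equation}\label{eq:pg}
 \E\bigl|p[g]-\phi(\rho_t(u))\bigr|\to0.
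\end{equation}

\emph{Step 5: from the box to single sites.} If $|U|\le1$ and $U$ does not depend on $\eta_y$ or $\eta_{y'}$, then (A1)
and~\eqref{eq:test} give
\[
 \bigl|\mu_t\bigl[U\cdot(g(\eta_y)-g(\eta_{y'}))\bigr]\bigr|\le\delta(y,y').
\]
Average this over $y'\in\mathcal B$, first with $y=x$ and $U=1$, and then with $y=x+e_k$ and $U=h(\eta_x)$. By~\eqref{eq:defect}
and~\eqref{eq:pg}, both
\[
 \hat\phi_t(x)-\phi(\rho_t(u))\qquad\text{and}\qquad \hat c_t(x+e_k,x)-\phi(\rho_t(u))\bigl(1-\beta\hat\phi_t(x)\bigr)
\]
tend to zero in $L^1$. Since $\beta\phi\le1$, it follows that $\hat c_t(x+e_k,x)\to\chi(\rho_t(u))$. The reverse jump has the same
limit, because $|\hat c_t(x,y)-\hat c_t(y,x)|\le\delta(x,y)$.\qed

\subsection{Lower Bounds for the Dissipation Terms}

\begin{proposition}\label{prop:liminf}
Under the hypotheses of Theorem~\ref{thm:main}, the inequalities in~\eqref{eq:lb2} and~\eqref{eq:lb3} hold.
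\end{proposition}

\begin{proof}
Let $\sum_{x\sim y}$ denote the sum over ordered pairs of neighbours. We claim that, for $W\in C^{1,2}([0,T]\times\Lambda)$,
\begin{equation}\label{eq:Gamma}
 \Gamma_L(W):=L^{2-d}\int_0^T\sum_{x\sim y}\hat c_t(x,y)\bigl(\mathrm e^{-\nabla_{xy}W_t/2}-1\bigr)\dt
 \ \longrightarrow\ \iint\Bigl(\frac14\chi|\nabla W|^2-\frac12\phi\,\Delta W\Bigr).
\end{equation}
Expand the exponential to second order. By (A3), the remainder contributes $O(1/L)$. Since
$\hat c_t(x,y)-\hat c_t(y,x)=\hat\phi_t(x)-\hat\phi_t(y)$, the first-order term of the sum is
$-\frac12\sum_x\hat\phi_t(x)\sum_{y\sim x}\nabla_{xy}W_t$. The second-order term is
$\frac18\sum_{x\sim y}\hat c_t(x,y)(\nabla_{xy}W_t)^2$. The rescaled discrete gradient and Laplacian of $W$ converge uniformly, so
Proposition~\ref{prop:local} gives~\eqref{eq:Gamma}.

Now fix $G\in C^{1,2}([0,T]\times\Lambda)$, and put $K=\nabla_{xy}G_t$ on the edge $(\xi+1_x,\xi+1_y)$. By definition,
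\[
 L^{-d}\int_0^T\sum_{\rm edges}\bigl[A(\mathrm e^{-K/2}-1)+B(\mathrm e^{K/2}-1)\bigr]\dt=\Gamma_L(V+G)-\Gamma_L(V).
\]
Inserting $2\sqrt{AB}\le A\mathrm e^{-K/2}+B\mathrm e^{K/2}$ in $\Psi_L^\star$ gives
\[
 L^{-d}\int_0^T\Psi_L^\star\dt\ge2\Gamma_L(V)-2\Gamma_L(V+G)\ \longrightarrow\ \mathcal L^\star(G)-\frac12\iint\chi|\nabla G|^2.
\]
Inserting the same $K$ and $2\sqrt{AB}\le A+B$ in $\Psi_L$ gives
\[
 L^{-d}\int_0^T\Psi_L\dt\ge L^{-d}\int_0^T\sum_{\rm edges}jK\dt-\bigl[\Gamma_L(V+G)+\Gamma_L(V-G)-2\Gamma_L(V)\bigr].
\]
The bracket tends to $\frac12\iint\chi|\nabla G|^2$. By the forward equation, the first term on the right equals
\[
 \mu_T[\langle\Theta_L,G_T\rangle]-\mu_0[\langle\Theta_L,G_0\rangle]-\int_0^T\mu_t[\langle\Theta_L,\partial_tG_t\rangle]\dt,
\]
which tends to $\mathcal L(G)$ by bounded convergence at the regular times. Taking the supremum over $G$ proves both inequalities.
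\end{proof}

\subsection{Proof of Theorem~\ref{thm:tilt}}\label{sec:tilt}

Let $s(\lambda)=\lambda\mathrm e^\lambda-\mathrm e^\lambda+1=\frac12\lambda^2+O(\lambda^3)$. By Proposition~\ref{prop:micro}
and~\eqref{eq:girsanov},
\[
 L^{-d}\A_L=L^{2-d}\int_0^T\sum_{x\sim y}\hat c_t(x,y)\,\mathrm e^{-\nabla_{xy}V/2}\,s\bigl(-\tfrac12\nabla_{xy}H_t\bigr)\dt.
\]
This tends to $\frac14\iint\chi|\nabla H|^2$ by Proposition~\ref{prop:local}. The second equality of the theorem
is~\eqref{eq:iso} with $v=\nabla H_t$.\qed

\begin{thebibliography}{99}\small

\bibitem{BLM} L.~Bertini, C.~Landim and M.~Mourragui. Dynamical large deviations for the boundary driven weakly asymmetric
exclusion process. \emph{Ann. Probab.} 37 (2009), 2357--2403.

\bibitem{Cha} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007),
305--321.

\bibitem{Chen} J.~P. Chen. Rigidity of the moving particle lemma for the interchange process. arXiv:2611.18483, 2026.

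\bibitem{DG} D.~A. Dawson and J.~G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions.
\emph{Stochastics} 20 (1987), 247--308.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time,~I.
\emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

\bibitem{FS} M.~Fathi and M.~Simon. The gradient flow approach to hydrodynamic limits for the simple exclusion process. In
\emph{From Particle Systems to Partial Differential Equations III}, Springer, 2016. arXiv:1507.06489.

\bibitem{FGH} B.~Fehrman, B.~Gess and D.~Heydecker. Matching large deviation bounds of the zero-range process in the whole space.
arXiv:2507.23452, 2025.

\bibitem{GHS} P.~Gon\c{c}alves, K.~Hayashi and M.~Sasada. Characterization of gradient condition for asymmetric partial exclusion
processes and their scaling limits. arXiv:2405.15142, 2024.

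\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor
interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{KJZ} M.~Kaiser, R.~L. Jack and J.~Zimmer. A variational structure for interacting particle systems and their hydrodynamic
scaling limits. \emph{Commun. Math. Sci.} 17 (2019), 739--780. Numbering refers to arXiv:1805.01411.

\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{SS} E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure
Appl. Math.} 57 (2004), 1627--1672.

\end{thebibliography}

\end{document}
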